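\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The minimal volume of tetrahedra containing a convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subset\R^3$ be a centrally symmetric convex body. We show that $K$ lies in a tetrahedron $T$ such that
\[
\frac{\vol(T)}{\vol(K)}\le\frac92,
\]
and that a smaller ratio is possible unless $K$ is a parallelepiped. This settles the symmetric case of the question whether parallelepipeds are the bodies worst approximated by circumscribed tetrahedra.

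The sharp bound extends to all bodies that are close enough to being symmetric. For an arbitrary convex body we obtain the constant $5$, in place of Chakerian's $9$. The proofs use John's theorem to find a direction in which all the plane sections of $K$ are small.
\end{abstract}

\maketitle

\section{Introduction}

Simplices are the polytopes with the fewest vertices and facets, and it is natural to ask how much volume is wasted when a convex body is enclosed in one of them. This is one of many affine invariant ways of comparing two convex bodies; see \cite{LS} for a recent survey.

In this article a convex body is a compact convex subset of $\R^n$ with interior points, and $\vol$ denotes its Lebesgue measure. For a convex body $K\subset\R^n$ we set
\[
\tau(K):=\min\frac{\vol(T)}{\vol(K)},
\]
where $T$ runs over the simplices that contain $K$. This number is affine invariant and depends continuously on $K$ in the Hausdorff metric.

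In the plane, Gross \cite{Gross} proved in 1918 that $\tau(K)\le2$, with equality exactly for parallelograms (see also \cite{Kup}). In $\R^3$ every parallelepiped has $\tau=9/2$. The following question is recorded as open by Galicer, Merzbacher and Pinasco \cite{GMP}, who also mention that the answer is conjectured to be positive.

\begin{problem}\label{problem}
Is $\tau(K)\le 9/2$ for every convex body $K\subset\R^3$?
\end{problem}

Chakerian \cite{Cha} showed in 1973 that $\tau(K)\le n^{n-1}$ in $\R^n$, and Kanazawa \cite{Kan} later found the same bound. For large $n$ the correct order, $\tau(K)^{1/n}\le d\sqrt n$ with $d$ an absolute constant, was obtained in \cite{GMP}; for the volume ratio of two arbitrary bodies see \cite{GH,GMP2}. These asymptotic results do not address a fixed dimension. For $n=3$ the best bound that we know of in the literature is Chakerian's $\tau(K)\le9$. The related problem for circumscribed parallelepipeds in $\R^3$ was studied by Makeev \cite{Mak}.

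Our main result solves Problem~\ref{problem} for centrally symmetric bodies.

\begin{theorem}\label{main}
Let $K\subset\R^3$ be a centrally symmetric convex body. Then
\[
\tau(K)\le\frac92,
\]
with equality if and only if $K$ is a parallelepiped.
\end{theorem}

A moderate amount of asymmetry can be allowed. Recall that $\vol(K-K)\ge8\vol(K)$ by the Brunn--Minkowski inequality, with equality only for centrally symmetric bodies.

\begin{theorem}\label{near}
There is an absolute constant $\delta>0$ such that $\tau(K)\le9/2$ for every convex body $K\subset\R^3$ with $\vol(K-K)\le(8+\delta)\vol(K)$. In particular, parallelepipeds are local maximizers of $\tau$ among all convex bodies in $\R^3$.
\end{theorem}

We do not settle Problem~\ref{problem} for all convex bodies. The next result places the maximum of $\tau$ between $9/2$ and $5$.

\begin{theorem}\label{general}
Every convex body $K\subset\R^3$ satisfies $\tau(K)\le5$.
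\end{theorem}

To describe the approach we need some notation. We write $h_K$ for the support function of $K$ and $B_2^3$ for the Euclidean unit ball. For a unit vector $u$, let $A_u(t)$ be the area of the section $\{x\in K:\ip xu=t\}$, and put
\[
N(K,u):=\max_t\ \big(t+h_K(-u)\big)\,A_u(t).
\]
Thus $N(K,u)$ is the largest product of the area of a section and its height above the supporting plane with inner normal $u$. The three theorems above rest on the following one.

\begin{theorem}\label{sections}
For every convex body $K\subset\R^3$ and every unit vector $u$ there is a tetrahedron $T\supset K$ such that
\[
\vol(T)\le\frac92\,N(K,u).
\]
\end{theorem}

It then suffices to find one direction with $N(K,u)\le\vol(K)$. An arbitrary direction will not do, since the axis of a symmetric double cone gives $N(K,u)=\frac32\vol(K)$. We choose $u$ among the contact points of $K$ with its John ellipsoid, as one that minimizes a certain boundary integral. That integral is the quadratic form with which Lutwak, Yang and Zhang \cite{LYZ} defined their ellipsoid. Comparing boundary integrals with volume in John's position is an idea that goes back to Ball's reverse isoperimetric inequality \cite{Ball1}; see also \cite{LYZ2}. The point here is that, in dimension three, this integral bounds the areas of all the sections orthogonal to $u$ with exactly the required constant.

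In Section~\ref{sec2} we prove Theorem~\ref{sections}, choose the direction, and deduce Theorem~\ref{main} together with its sharpness. Section~\ref{sec3} contains the proofs of Theorems~\ref{near} and~\ref{general}. For the standard facts of convex geometry used below we refer to \cite{Sch}.

\section{An approach through plane sections}\label{sec2}

We need two propositions. The first constructs a family of tetrahedra around $K$ and leads to Theorem~\ref{sections}. The second provides a good direction when $K$ is symmetric.

Suppose that $u=e_3$ and that the least value of the third coordinate $z$ on $K$ is $0$. Given a horizontal unit vector $\theta$, we use orthonormal coordinates $(x,y,z)$ in which the $y$-axis points along $\theta$ and the $x$-axis is obtained from it by a quarter turn in a fixed sense. Let $D_\theta$ be the set of triples $(z,\eta,\ell)$ for which $K$ contains three points of the form
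\begin{equation}\label{triple}
(x_0,y-\eta,z),\qquad(x_1,y,z),\qquad(x_1+\ell,y,z).
\end{equation}
This set is compact and convex, and it contains triples with positive entries. Since $\log z+\log\eta+\log\ell$ is strictly concave, the product $z\eta\ell$ attains its maximum over such triples at a unique point, which we call $(z_\theta,\eta_\theta,\ell_\theta)$.

\begin{proposition}\label{construction}
The height $z_\theta$ depends continuously on $\theta$. For every $\theta$ there is a tetrahedron $T\supset K$ with $\vol(T)=\frac92\,z_\theta\eta_\theta\ell_\theta$.
\end{proposition}

\begin{proof}
Let $\theta_k\to\theta$. Every limit of points of $D_{\theta_k}$ belongs to $D_\theta$. Conversely, three points as in \eqref{triple} can be moved into the interior of $K$ by a homothety with ratio close to $1$. They then remain in $K$ after a small rotation about the $z$-axis. Hence every point of $D_\theta$ is a limit of points of $D_{\theta_k}$. The maximal values therefore converge, and by uniqueness so do the maximizers.

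Now fix $\theta$. Differentiating the product along segments that start at the maximizer, we get
\begin{equation}\label{firstorder}
\frac z{z_\theta}+\frac\eta{\eta_\theta}+\frac\ell{\ell_\theta}\le3
\qquad\text{for all }(z,\eta,\ell)\in D_\theta.
\end{equation}
We will use twice the following form of the separation theorem: if a concave function lies below a convex function on an open convex set, then some affine function lies between them.

Let $\Omega$ be the projection of $K$ to the $(y,z)$-plane. Write
\[
K=\{(x,y,z):(y,z)\in\Omega,\ f(y,z)\le x\le g(y,z)\},
\]
with $f$ convex and $g$ concave. By \eqref{firstorder}, for every height $z$ attained in $K$,
\[
\max_{y:\,(y,z)\in\Omega}\Big(\frac y{\eta_\theta}+\frac{(g-f)(y,z)}{\ell_\theta}\Big)+\frac z{z_\theta}-3
\ \le\ \min_{y:\,(y,z)\in\Omega}\frac y{\eta_\theta}.
\]
The left side is concave in $z$ and the right side is convex. Let $\sigma(z)$ be an affine function between them on the open interval of heights, and put
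\[
\lambda_0:=\frac z{z_\theta},\qquad\lambda_1:=\frac y{\eta_\theta}-\sigma(z).
\]
On the interior of $\Omega$ we have $\lambda_0\ge0$, $\lambda_1\ge0$ and
\[
\frac g{\ell_\theta}+\lambda_0+\lambda_1-3\le\frac f{\ell_\theta}.
\]
Again the left side is concave and the right side is convex. Let $\mu(y,z)$ be an affine function between them, and put $\lambda_2:=x/\ell_\theta-\mu(y,z)$. Then the interior of $K$, and hence $K$, is contained in
\[
T:=\{\lambda_0\ge0,\ \lambda_1\ge0,\ \lambda_2\ge0,\ \lambda_0+\lambda_1+\lambda_2\le3\}.
\]
The affine map $(\lambda_0,\lambda_1,\lambda_2)$ is triangular, with determinant $\pm(z_\theta\eta_\theta\ell_\theta)^{-1}$. It maps $T$ onto a tetrahedron of volume $27/6$, and the result follows.
\end{proof}

The next lemma is the elementary fact behind the planar bound of Gross.

\begin{lemma}\label{planar}
Let $w\ge0$ be a continuous concave function on $[0,H]$. Then
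\[
\min\Big\{\max_y\,y\,w(y),\ \max_y\,(H-y)\,w(y)\Big\}\le\int_0^Hw(y)\,dy.
\]
\end{lemma}

\begin{proof}
We may assume that $w\not\equiv0$. Let the two maxima be attained at $y_1$ and $y_2$, and put $w_i=w(y_i)>0$. If $y_1<y_2$, the maximality of $y_1$ would give $w_1>w_2$ and that of $y_2$ would give $w_2>w_1$. So $y_2\le y_1$, and by concavity
\begin{align*}
2\int_0^Hw&\ge y_2w_2+(y_1-y_2)(w_1+w_2)+(H-y_1)w_1\\
&=y_1w_2+(H-y_2)w_1\ \ge\ 2\sqrt{y_1w_1\cdot(H-y_2)w_2}.\qedhere
\end{align*}
\end{proof}

We can now prove Theorem~\ref{sections}. The idea is to choose $\theta$ so that the tetrahedra attached to $\theta$ and $-\theta$ are governed by the same section of $K$.

\begin{proof}[Proof of Theorem~\ref{sections}]
We keep the coordinates introduced above. The function $\theta\mapsto z_\theta-z_{-\theta}$ is continuous and odd on the circle, so it vanishes at some $\theta$. Let $Q$ be the section of $K$ at the height $z_\theta=z_{-\theta}$. After a horizontal translation, the coordinate $y$ ranges over an interval $[0,H]$ on $Q$. Let $w(y)$ be the length of the chord of $Q$ at level $y$. Since both maximizers occur at this height,
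\[
\eta_\theta\ell_\theta=\max_y\,y\,w(y),\qquad
\eta_{-\theta}\ell_{-\theta}=\max_y\,(H-y)\,w(y).
\]
By Lemma~\ref{planar}, one of these two numbers is at most the area of $Q$. Proposition~\ref{construction} then gives a tetrahedron $T\supset K$ with
\[
\vol(T)\le\tfrac92\,z_\theta\operatorname{area}(Q)\le\tfrac92\,N(K,u).\qedhere
\]
\end{proof}

We turn to the choice of the direction.

\begin{proposition}\label{direction}
Let $K\subset\R^3$ be a centrally symmetric convex body which is not a parallelepiped. Then $N(K,u)<\vol(K)$ for some unit vector $u$.
\end{proposition}

Its proof uses two lemmas, neither of which requires symmetry. Assume that the origin is an interior point of $K$. Let $\nu=\nu(x)$ be the outer unit normal at $x\in\partial K$, which is defined almost everywhere, and note that $\ip x\nu=h_K(\nu)>0$. Integrals over subsets of $\partial K$ are taken with respect to surface area. Put
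\[
J(u):=\int_{\partial K}\frac{\ip\nu u^2}{\ip x\nu}.
\]

Recall John's theorem \cite{John,Ball2}: every origin-symmetric convex body in $\R^3$ has a linear image $L\supset B_2^3$ for which there are unit vectors $u_j\in\partial L$ and weights $\gamma_j>0$, finite in number, with
\begin{equation}\label{john}
\sum_j\gamma_j\ip v{u_j}^2=\|v\|^2\qquad\text{for all }v\in\R^3.
\end{equation}
In particular, $\sum_j\gamma_j=3$ and the $u_j$ span $\R^3$.

\begin{lemma}\label{contact}
Let $K\subset\R^3$ be a convex body with the origin in its interior. After a linear transformation, $B_2^3\subset K$ and there are unit vectors $u_j$ and weights $\gamma_j>0$ satisfying \eqref{john} such that $h_K(u_j)=1$ for all $j$ and
\[
\sum_j\gamma_jJ(u_j)\le3\vol(K).
\]
In particular, $J(u_j)\le\vol(K)$ for some $j$.
\end{lemma}

\begin{proof}
Apply John's theorem to $K\cap(-K)$. Replacing $u_j$ by $-u_j$ if necessary, we have $u_j\in\partial K$. A plane supporting $K$ at $u_j$ also supports $B_2^3$, so $h_K(u_j)=1$. Since $\ip x\nu\ge1$ on $\partial K$, identity \eqref{john} gives
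\[
\sum_j\gamma_jJ(u_j)=\int_{\partial K}\frac1{\ip x\nu}\le\int_{\partial K}\ip x\nu=3\vol(K).\qedhere
\]
\end{proof}

\begin{lemma}\label{caps}
Let $u$ be a unit vector, let $-h_K(-u)<t\le h_K(u)$, and put $\Gamma:=\{x\in\partial K:\ip xu\ge t\}$. Then
\[
\int_\Gamma\nu=A_u(t)\,u,\qquad
\int_\Gamma\ip x\nu=3\int_t^{h_K(u)}A_u(r)\,dr+tA_u(t).
\]
\end{lemma}

\begin{proof}
If $t<h_K(u)$, apply the divergence theorem in $K\cap\{\ip xu\ge t\}$ to the constant vector fields and to the field $x$. If $t=h_K(u)$, then $\Gamma$ is a face of $K$ and both formulas are clear.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{direction}]
Suppose that $K=-K$ and that $N(K,u)\ge\vol(K)$ for every $u$. We show that $K$ is a parallelepiped. The hypothesis is invariant under linear maps, so we may take $K$ as in Lemma~\ref{contact}.

Let $u=u_j$ be such that $J(u)\le\vol(K)$, and write $A=A_u$. By Brunn's theorem, $\sqrt A$ is concave on $[-1,1]$. As $A$ is even, it is nonincreasing on $[0,1]$. By hypothesis there is $t$ with $(1+t)A(t)\ge\vol(K)$, and we may take $t\in[0,1]$. Let $\Gamma$ be the corresponding cap. The caps $\Gamma$ and $-\Gamma$ meet in a null set, and
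\[
\int_t^1A=\frac{\vol(K)}2-\int_0^tA\le\frac{\vol(K)}2-tA(t).
\]
Lemma~\ref{caps} and the Cauchy--Schwarz inequality now yield
\[
A(t)^2=\Big(\int_\Gamma\ip\nu u\Big)^2
\le\int_\Gamma\frac{\ip\nu u^2}{\ip x\nu}\cdot\int_\Gamma\ip x\nu
\le\frac{J(u)}2\Big(\frac32\vol(K)-2tA(t)\Big).
\]
For $a:=2A(t)/\vol(K)$ this reads
\begin{equation}\label{key}
a^2\le\frac{J(u)}{\vol(K)}\,(3-2ta)\le3-2ta.
\end{equation}
On the other hand, $a\ge2/(1+t)$, and so
\[
a^2+2ta\ge\frac4{(1+t)^2}+\frac{4t}{1+t}=3+\Big(\frac{1-t}{1+t}\Big)^2.
\]
Comparing with \eqref{key}, we find that $t=1$, $a=1$ and $J(u)=\vol(K)$.

In particular, no $j$ has $J(u_j)<\vol(K)$. By Lemma~\ref{contact} we then have $J(u_j)=\vol(K)$ for all $j$. So the argument above applies to every $u_j$, and it shows that $K$ has faces of area $\vol(K)/2$ with normals $u_j$ and $-u_j$.

Choose three linearly independent vectors among the $u_j$, say $u_1,u_2,u_3$. The six pyramids with apex $0$ over the corresponding faces have disjoint interiors, and each has volume $\vol(K)/6$. Hence they fill $K$, and
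\[
K=\{x:|\ip x{u_j}|\le1\text{ for }j=1,2,3\}.\qedhere
\]
\end{proof}

\subsection{Deduction of Theorem~\ref{main} and its sharpness}

We start with the value of $\tau$ on parallelepipeds. It is known (see \cite{Las}), and we include the short argument.

\begin{example}[The minimal tetrahedron for the cube]\label{cube}
The cube $[0,1]^3$ lies in the tetrahedron $\{x:x_i\ge0,\ x_1+x_2+x_3\le3\}$, which has volume $9/2$.

Let $T$ be any tetrahedron containing the cube, with barycentric coordinates $\lambda_0,\dots,\lambda_3$. Since $\lambda_i\ge0$ on the cube, its value at the center is at least $\frac12\sum_k|\partial_k\lambda_i|$. Summing over $i$ gives $r_1+r_2+r_3\le1$, where $r_k:=\frac12\sum_i|\partial_k\lambda_i|$.

The entries of the vector $(\partial_k\lambda_i)_{i=0}^3$ add up to zero, so this vector is $r_k$ times a convex combination of the vectors $e_i-e_j\in\R^4$. All the $3\times3$ minors of a matrix with columns of the form $e_i-e_j$ equal $0$ or $\pm1$. By multilinearity,
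\[
\frac1{6\vol(T)}=\big|\det(\partial_k\lambda_i)_{i,k=1}^3\big|\le r_1r_2r_3\le\frac1{27}.
\]
Thus $\tau([0,1]^3)=9/2$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{main}]
If $K$ is a parallelepiped, then $\tau(K)=9/2$ by Example~\ref{cube} and affine invariance. Otherwise, Proposition~\ref{direction} and Theorem~\ref{sections} give $\tau(K)<9/2$.
\end{proof}

The theorem yields an inequality for all convex bodies, again sharp for parallelepipeds.

\begin{corollary}
Every convex body $K\subset\R^3$ lies in a tetrahedron of volume at most $\frac9{16}\vol(K-K)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, the body $\frac12(K-K)$ lies in a tetrahedron $T$ of volume at most $\frac9{16}\vol(K-K)$. Let $v_0,\dots,v_3$ be the gradients of the barycentric coordinates of $T$. A convex body $L$ lies in a translate of $T$ if and only if $\sum_ih_L(-v_i)\le1$. For $L=\frac12(K-K)$ this sum is the mean of the sums for $K$ and for $-K$. So $K$ lies in a translate of $T$ or of $-T$.
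\end{proof}

\section{The neighborhood of the cube and the case of arbitrary bodies}\label{sec3}

We first look at bodies that are close to $C:=[-1,1]^3$ and have no symmetry. Here we use six directions at once, and show that the six corresponding caps hardly overlap.

\begin{proposition}\label{local}
If a convex body $K\subset\R^3$ is close enough to $C$ in the Hausdorff metric, then $N(K,u)\le\vol(K)$ for some unit vector $u$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of bodies $K$ converging to $C$ such that $N(K,u)>\vol(K)$ for all $u$. The symbols $o(1)$ and $O(\cdot)$ refer to this sequence, and we only consider sufficiently late terms.

We index the facets of $C$ by $F=(i,\sigma)$, where $i\in\{1,2,3\}$ and $\sigma=\pm1$, and write $F'=(i,-\sigma)$. Let $y_F$ be the point of $\partial K$ on the ray through $\sigma e_i$, and put $L_i:=\|y_F\|+\|y_{F'}\|=2+o(1)$. A supporting plane at $y_F$ is the zero set of an affine function which is nonnegative on $K$ and has the form
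\[
\ell_F(x)=\|y_F\|-\sigma x_i+\ip{\xi_F}x,\qquad\xi_F\perp e_i.
\]
Since $K$ contains $(1-o(1))C$, we have $\xi_F=o(1)$.

Apply the hypothesis to the direction of $\nabla\ell_{F'}$. It gives a section $K\cap\{\ell_{F'}=L_i-\varepsilon_F\}$ whose projection along $e_i$ has an area $a_F$ with
\begin{equation}\label{bad}
(L_i-\varepsilon_F)\,a_F>\vol(K).
\end{equation}
(The factors $\|\nabla\ell_{F'}\|$ in the height and in the area cancel.) The two factors on the left are at most $2+o(1)$ and $4+o(1)$, while $\vol(K)=8+o(1)$. Hence $\varepsilon_F=o(1)$ and $a_F=4+o(1)$. The projection is convex and almost fills the square $[-1,1]^2$, so it contains the disc of radius $1/2$ about the origin.

Let $\Gamma_F:=\partial K\cap\{\ell_{F'}\ge L_i-\varepsilon_F\}$ and $\xi:=\xi_F+\xi_{F'}$, so that
\[
\ell_F(x)+\ell_{F'}(x)=L_i+\ip\xi x.
\]
On the section we have $0\le\ell_F(x)=\varepsilon_F+\ip\xi x$, and therefore $\|\xi\|\le2\varepsilon_F$. In particular $\varepsilon_F\ge0$. As $\|x\|\le2$ on $K$, we obtain
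\begin{equation}\label{thin}
0\le\ell_F\le5\varepsilon_F\qquad\text{on }\Gamma_F.
\end{equation}

Put $\varepsilon:=\max_F\varepsilon_F$, and let $Z$ be the set of points that lie in at least two of the caps $\Gamma_F$. Opposite caps are disjoint. By \eqref{thin}, the intersection of two other caps lies in a parallelepiped with two edges of length $O(\varepsilon)$ and one of bounded length. Surface area is monotone under inclusion of convex sets, so $Z$ has area $O(\varepsilon)$.

For $x\in\partial K$, consider the vector $y(x):=\sum_{F:\,x\in\Gamma_F}y_F$. If $x\notin Z$, then $y(x)\in K$, and so $\ip\nu{y(x)}\le\ip x\nu$. If $x\in Z$, then $y(x)$ is within distance $o(1)$ of $C$, and so $\ip\nu{y(x)}\le\ip x\nu+o(1)$. By Lemma~\ref{caps},
\begin{equation}\label{packing}
\sum_F\|y_F\|\,a_F=\sum_F\int_{\Gamma_F}\ip\nu{y_F}=\int_{\partial K}\ip\nu{y(x)}\le3\vol(K)+o(1)\,\varepsilon.
\end{equation}

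Finally, multiply \eqref{bad} by $\|y_F\|/L_i$ and add over the six facets. These weights sum to $3$, and $\|y_F\|a_F/L_i=2+o(1)$. Using \eqref{packing}, we get
\[
3\vol(K)<\sum_F\|y_F\|\,a_F-\varepsilon\le3\vol(K)-(1-o(1))\,\varepsilon,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{near}]
Suppose that $\tau(K_m)>9/2$ for all $m$ and that $\vol(K_m-K_m)/\vol(K_m)\to8$. After affine transformations we may assume that $B_2^3\subset K_m\subset3B_2^3$. By Blaschke's selection theorem we may also assume that $K_m$ converges to a convex body $K$. Then $\vol(K-K)=8\vol(K)$, so $K$ is centrally symmetric, and $\tau(K)\ge9/2$. By Theorem~\ref{main}, $K$ is a parallelepiped, and we may take $K=C$. Now Proposition~\ref{local} and Theorem~\ref{sections} give $\tau(K_m)\le9/2$ for large $m$, a contradiction.
\end{proof}

We end with arbitrary convex bodies. We repeat the argument of Proposition~\ref{direction} with the origin at the barycenter. The loss in the constant arises because the origin need not lie halfway between the two supporting planes. The following lemma controls this effect; we have not optimized the value $10/9$.

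\begin{lemma}\label{onedim}
Let $f$ be a continuous probability density on $[-1,1]$ such that $\sqrt f$ is concave and $f(\pm1)=0$. Suppose that $c:=\int_{-1}^1rf(r)\,dr\ge0$, and that for all $-1<s\le t<1$,
\begin{equation}\label{hyp}
(1-c)^2\big(f(s)+f(t)\big)^2\le3\int_{-1}^sf+3\int_t^1f+(c-s)f(s)+(t-c)f(t).
\end{equation}
Then
\[
\min\Big\{\max_r\,(1+r)f(r),\ \max_r\,(1-r)f(r)\Big\}\le\frac{10}9.
\]
\end{lemma}

\begin{proof}
Put $\kappa:=10/9$ and suppose that both maxima exceed $\kappa$. Let $t$ be the largest solution of $(1+t)f(t)=\kappa$, and let $s$ be the smallest solution of $(1-s)f(s)=\kappa$. Write $a:=f(t)$ and $b:=f(s)$. Then $f<a$ on $(t,1]$ and $f<b$ on $[-1,s)$. A maximum point of $f$ must therefore lie to the left of $t$ and to the right of $s$, so $s\le t$. Define $p\ge1$ and $\omega\in(-1,1)$ by
\[
1+t=p(1+\omega),\qquad1-s=p(1-\omega).
\]

Let $\sqrt g$ be the piecewise linear function that interpolates $\sqrt f$ at $-1,s,t,1$. Then $g\le f$, and we put $e:=\int(f-g)\ge0$. Direct integration gives
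\begin{align*}
3\int g&=a(1-s)+b(1+t)+(t-s)\sqrt{ab},\\
3\int r\,g(r)\,dr&=a(1-s)\frac{1+s+2t}4+b(1+t)\frac{2s+t-1}4+(t-s)\sqrt{ab}\,\frac{s+t}2.
\end{align*}
In terms of $\zeta:=\omega^2/(1-\omega^2)$ and $\Delta:=(1-1/p)/\sqrt{1-\omega^2}$, these formulas become
\begin{equation}\label{moments}
1-e=\frac{20}{27}(1+2\zeta+\Delta),\qquad
\int r\,g(r)\,dr=\frac{20}{27}\,p\,\omega\Big(\frac14+\zeta+\Delta\Big).
\end{equation}
The first one implies
\begin{equation}\label{excess}
0\le e\le e_0-\frac{40}{27}\,\omega^2,\qquad\text{where }e_0:=\frac{20/p-13}{27}.
\end{equation}
In particular, $1\le p\le20/13$.

\emph{Step 1: an upper bound for $c$.} On $[t,1]$ write $r=t+(1-t)\rho$ and $f(r)=a\,\varphi(\rho)^2$ with $\varphi\ge0$. The function $\varphi$ is concave, $\varphi(0)=1$ and $1-\rho\le\varphi\le1$. Moreover,
\[
\frac{f-g}a=\rho(2-\rho)\Big(1-\frac{1-\varphi}\rho\Big)\Big(1-\frac{1-\varphi}{2-\rho}\Big).
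\]
The last two factors are nonnegative and nonincreasing in $\rho$. Hence the mean of $\rho$ with respect to the weight $f-g$ is at most its mean with respect to the weight $\rho(2-\rho)$, which is $5/8$. The rest of $f-g$ is supported to the left of $t$. Therefore
\[
\int r\,(f-g)(r)\,dr\le\frac{5+3t}8\,e=\Big(q+\frac38\,p\,\omega\Big)e,\qquad\text{where }q:=\frac{2+3p}8.
\]
By \eqref{moments} we have $0\le\frac{20}{27}(\frac14+\zeta+\Delta)\le\frac49-e$. Adding the first moments of $g$ and $f-g$ and using \eqref{excess}, we obtain
\[
c\le qe+\frac49\,p|\omega|\le qe_0-\frac{40}{27}\,q\omega^2+\frac49\,p|\omega|\le qe_0+\frac{p^2}{30q}.
\]
The last expression equals
\[
\frac{40/p+34-39p}{216}+\frac{4p^2}{15(2+3p)},
\]
which is convex in $p$. It is less than $0.216$ at $p=1$ and less than $0.096$ at $p=20/13$. Consequently
\begin{equation}\label{upperc}
c\le0.436-0.22\,p\le0.216.
\end{equation}

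\emph{Step 2: a lower bound for $c$.} Put $\beta:=a+b$ and $\beta_0:=20/(9p)$. Then $\beta=\beta_0/(1-\omega^2)$ and $b-a=\omega\beta$. Since $3\int_{-1}^sg=(1+s)b$ and $3\int_t^1g=(1-t)a$, the hypothesis \eqref{hyp} gives
\[
(1-c)^2\beta^2\le(1+c)b+(1-c)a+3e=(1+c\,\omega)\beta+3e.
\]
Divide by $\beta^2$, and use \eqref{excess} together with $40/(9\beta_0)=2p\ge2$. This yields
\[
(1-c)^2\le\frac{1+c|\omega|-\omega^2}{\beta_0}+\frac{3e_0-\frac{40}9\omega^2}{\beta_0^2}
\le\frac1{\beta_0}+\frac{3e_0}{\beta_0^2}+\frac{c|\omega|-3\omega^2}{\beta_0}.
\]
The first two terms on the right add up to $0.9\,p-0.2925\,p^2$. The third is at most $c^2/(12\beta_0)$, which is less than $0.003$ because $c\le0.216$ and $p\le20/13$.

Combining this with \eqref{upperc}, we arrive at
\[
(0.564+0.22\,p)^2\le0.9\,p-0.2925\,p^2+0.003,
\]
that is, $0.3409\,p^2-0.65184\,p+0.315096\le0$. This quadratic has negative discriminant, since $0.65184^2<0.425$ and $4\cdot0.3409\cdot0.315096>0.429$. We have reached a contradiction.
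\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
By the continuity of $\tau$ we may assume that $K$ is strictly convex. Place its barycenter at the origin and apply Lemma~\ref{contact}. We obtain a unit vector $u$ with
\[
h_K(u)=1\le h_K(-u)\qquad\text{and}\qquad J(u)\le\vol(K).
\]
Let $2W\ge2$ be the width of $K$ in the direction $u$, and put $c:=1-1/W\ge0$. The coordinate $r:=c+\ip xu/W$ ranges over $[-1,1]$ on $K$. For a uniformly distributed point of $K$, it has mean $c$ and density
\[
f(r)=\frac W{\vol(K)}\,A_u\big((r-c)W\big).
\]
The function $\sqrt f$ is concave by Brunn's theorem, and $f(\pm1)=0$ by strict convexity.

Given $-1<s\le t<1$, let $\Gamma$ be the union of the caps $\{r\ge t\}$ and $\{r\le s\}$ of $\partial K$, which meet in a null set. Lemma~\ref{caps}, applied to $u$ and to $-u$, shows that
\[
\int_\Gamma|\ip\nu u|\ge(1-c)\big(f(s)+f(t)\big)\vol(K).
\]
It also shows that $\int_\Gamma\ip x\nu$ equals $\vol(K)$ times the right side of \eqref{hyp}. By the Cauchy--Schwarz inequality,
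\[
\Big(\int_\Gamma|\ip\nu u|\Big)^2\le J(u)\int_\Gamma\ip x\nu\le\vol(K)\int_\Gamma\ip x\nu,
\]
so \eqref{hyp} holds. Since
\[
N(K,\pm u)=\vol(K)\max_r\,(1\pm r)f(r),
\]
Lemma~\ref{onedim} shows that one of these two numbers is at most $\frac{10}9\vol(K)$. Theorem~\ref{sections} now gives $\tau(K)\le\frac92\cdot\frac{10}9=5$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ball1} K.~Ball, \emph{Volume ratios and a reverse isoperimetric inequality}, J. London Math. Soc. (2) \textbf{44} (1991), 351--359.

\bibitem{Ball2} K.~Ball, \emph{Ellipsoids of maximal volume in convex bodies}, Geom. Dedicata \textbf{41} (1992), 241--250.

\bibitem{Cha} G.~D.~Chakerian, \emph{Minimum area of circumscribed polygons}, Elem. Math. \textbf{28} (1973), 108--111.

\bibitem{GMP} D.~Galicer, M.~Merzbacher and D.~Pinasco, \emph{The minimal volume of simplices containing a convex body}, arXiv:1707.03246 (2017).

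\bibitem{GMP2} D.~Galicer, M.~Merzbacher and D.~Pinasco, \emph{An improved volume ratio bound via isotropic positions}, arXiv:2608.02825 (2026).

\bibitem{GH} A.~Giannopoulos and M.~Hartzoulaki, \emph{On the volume ratio of two convex bodies}, Bull. London Math. Soc. \textbf{34} (2002), 703--707.

\bibitem{Gross} W.~Gross, \emph{\"Uber affine Geometrie XIII: Eine Minimumeigenschaft der Ellipse und des Ellipsoids}, Leipziger Berichte \textbf{70} (1918), 38--54.

\bibitem{John} F.~John, \emph{Extremum problems with inequalities as subsidiary conditions}, in: Studies and Essays Presented to R.~Courant on his 60th Birthday, Interscience, New York, 1948, 187--204.

\bibitem{Kan} A.~Kanazawa, \emph{On the minimal volume of simplices enclosing a convex body}, Arch. Math. (Basel) \textbf{102} (2014), 489--492.

\bibitem{Kup} W.~Kuperberg, \emph{On minimum area quadrilaterals and triangles circumscribed about convex plane regions}, Elem. Math. \textbf{38} (1983), 57--61.

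\bibitem{Las} M.~Lassak, \emph{Parallelotopes of maximum volume in a simplex}, Discrete Comput. Geom. \textbf{21} (1999), 449--462.

\bibitem{LS} M.~Lassak and S.~J.~Szarek, \emph{Banach--Mazur distance and related methods of comparing convex bodies}, arXiv:2611.21947 (2026).

\bibitem{LYZ} E.~Lutwak, D.~Yang and G.~Zhang, \emph{A new ellipsoid associated with convex bodies}, Duke Math. J. \textbf{104} (2000), 375--390.

\bibitem{LYZ2} E.~Lutwak, D.~Yang and G.~Zhang, \emph{$L_p$ John ellipsoids}, Proc. London Math. Soc. (3) \textbf{90} (2005), 497--520.

\bibitem{Mak} V.~V.~Makeev, \emph{Parallelepipeds circumscribed about a convex body in 3-space}, J. Math. Sci. (N.Y.) \textbf{140} (2007), 542--547.

\bibitem{Sch} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, Cambridge, 2014.

\end{thebibliography}

\end{document}
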